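\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\square$\bigskip}

\begin{document}

\title{A short proof of the global decomposition theorem for Generalized Robertson-Walker spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guti\'errez and Olea proved that a complete, non compact Lorentzian manifold with a non parallel warped reference frame is a Generalized Robertson-Walker space as soon as it satisfies one of three Ricci inequalities. We prove this by one short argument, common to the three cases, which uses neither covering maps nor completeness criteria for warped products. The key is that, if the flow of the frame returns to an orthogonal leaf, then some leaf is totally geodesic. The same tools give a short proof of their characterization of the de Sitter spaces.
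\end{abstract}

\section{Introduction}

A Generalized Robertson-Walker (GRW) space $I\times_f L$ consists of an open interval $I$, a Riemannian manifold $(L,g_0)$ and the metric $-dt^2+f(t)^2g_0$ on their product, where $f>0$, \cite{ARS}. The local structure of these spaces is detected by a vector field, which can be taken to be a warped reference frame or a timelike, closed and conformal field, \cite{Sanchez,Chen}. The structure is global if the field is complete and of the first kind and the manifold is simply connected, \cite{Sanchez}. There is also a global criterion for gradient fields, \cite{CRR}. In general, however, the integral curves may cross an orthogonal leaf more than once.

The main theorem of Guti\'errez and Olea \cite[Theorem 3.2]{GO} excludes this possibility by means of the Ricci curvature. Their proof builds a normal covering by a warped product and combines its deck transformations with the completeness criteria of \cite{Sanchez} to produce a global conformal field. It then treats five cases, two of which need a further splitting result for compact leaves. We know of no other proof; see the survey \cite{MM} for later work.

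In this note we prove the theorem in full, as follows. If the flow returns to a leaf, the expansion $h=f'/f$ is periodic. An identity along spacelike geodesics shows that $h$ has a zero and that the corresponding leaf is complete. By Myers' theorem, each Ricci inequality then makes a function $f^kh$ monotone, and this function vanishes periodically. The flow map, its periodicity, and the use of convexity and of Myers' theorem come from \cite{GO03,GO}. The simplification lies in working on a leaf where $h=0$ and in the common monotone function. Besides elementary facts, we quote only Myers' theorem and the Ricci tensor of a warped product.

Finally, we give a short proof of the uniqueness theorem \cite[Theorem 6.3]{GO}, without its hypothesis that the second vector field has no zeros. The proof of the decomposition theorem does not depend on this last section.

\section{Preliminaries}

Manifolds are connected, $(M,g)$ is Lorentzian of dimension $n\geq3$, and complete means geodesically complete when said of a manifold. We write $Ric(v)$ for $Ric(v,v)$.

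Let $U$ be a unit timelike vector field and $\omega=g(U,\cdot)$. Following \cite{GO}, $U$ is a \textit{warped reference frame} if $d\omega=0$, if $\mathcal{L}_Ug=2Hg$ on $U^\perp$ for some function $H$, and if the gradient of $div\,U$ is proportional to $U$. The first condition says that $\nabla U$ is self-adjoint. Its image lies in $U^\perp$, so $\nabla_UU=0$ and $div\,U=(n-1)H$. The definition is therefore equivalent to
\begin{equation}\label{frame}
\nabla_XU=H\,(X+\omega(X)U),\qquad dH=-U(H)\,\omega .
\end{equation}
Thus $U$ is parallel exactly when $H\equiv0$, and $U$ is complete whenever $M$ is.

A \textit{leaf} is a maximal connected integral manifold of $U^\perp$, with its own manifold topology and the induced metric. The function $H$ is constant on each leaf. We denote the flow of $U$ by $\Phi$. The first lemma is known, \cite{GO03,GO}, and we prove the part that we need.

\begin{lemma}\label{flow}
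Let $U$ be a complete warped reference frame and $(L,g_0)$ a leaf.
\begin{enumerate}
\item The flow permutes the leaves, so $h(t)=H(\Phi_t(x))$ does not depend on $x\in L$. If $f(t)=\exp\int_0^th$, then $\Phi:\mathbb{R}\times_fL\rightarrow M$ is a surjective local isometry taking $\frac{\partial}{\partial t}$ to $U$.
\item If this map is not injective, there is $T>0$ such that $\Phi_T$ takes every leaf onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Since $\mathcal{L}_U\omega=d(\omega(U))+i_Ud\omega=0$, the flow preserves $U^\perp$ and permutes the leaves. For $v\in TL$, the function $y(t)=|d\Phi_t(v)|^2$ satisfies $y'=2hy$, so $\Phi^*g=-dt^2+f^2g_0$. As $L'$ runs over the leaves, the sets $\Phi(\mathbb{R}\times L')$ are open and cover $M$, and two of them coincide if they meet. By connectedness, each one is $M$.

$(2)$ If $\Phi_s(x)=\Phi_t(x')$ with $x,x'\in L$ and $(s,x)\neq(t,x')$, then $T=|s-t|>0$ and $\Phi_T(L)=L$. Every leaf is of the form $\Phi_r(L)$, and $\Phi_r$ commutes with $\Phi_T$.
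\end{proof}

Take a $g_0$-unit vector $e\in TL$ and the unit vector $v=d\Phi_t(e)/f(t)$. The formulas for the Ricci tensor of a warped product \cite[Corollary 7.43]{ONeill}, written with $h=f'/f$, give $Ric(U,v)=0$ and
\begin{equation}\label{ricci}
\begin{aligned}
Ric(U)&=-(n-1)(h'+h^2),\\
Ric(v)&=f^{-2}Ric_L(e)+h'+(n-1)h^2,\\
Ric(U+v)&=f^{-2}Ric_L(e)-(n-2)h'.
\end{aligned}
\end{equation}

The next lemma extracts what we need from the spacelike geodesics.

\begin{lemma}\label{geodesic}
Let $M$ be complete and $U$ a warped reference frame. Then $\inf_M|H|=0$, and any leaf on which $H$ vanishes is complete.
\end{lemma}

\begin{proof}
Let $\gamma:\mathbb{R}\rightarrow M$ be a unit speed geodesic with $\gamma'(0)\perp U$. Put $u=\omega(\gamma')$ and $y=H\circ\gamma$. By (\ref{frame}),
\begin{equation*}
u'=(1+u^2)\,y,\qquad y'=-(U(H)\circ\gamma)\,u .
\end{equation*}
The first equation says that $y$ is the derivative of the bounded function $\arctan u$. Hence $\inf|y|=0$.

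Suppose that $\gamma$ starts on a leaf $L$ where $H=0$. Regarding $1+u^2$ and $U(H)\circ\gamma$ as coefficients, $(u,y)$ solves a homogeneous linear system with zero initial value. Thus $u\equiv0$, so $\gamma$ stays in $L$ and is a geodesic of $L$ defined on $\mathbb{R}$. Since $\gamma'(0)$ is an arbitrary unit vector of $TL$, the leaf is complete.
\end{proof}

\section{Global GRW decompositions}

Recall Myers' theorem \cite{Myers}: a complete Riemannian manifold whose Ricci curvature on unit vectors has a positive lower bound is compact.

\begin{theorem}[{\cite[Theorem 3.2]{GO}}]\label{main}
Let $U$ be a non parallel warped reference frame on a complete, non compact Lorentzian manifold $M$ of dimension $n\geq3$. Assume any one of the following:
\begin{enumerate}
\item $Ric(U)\leq0$;
\item $Ric(v)\geq0$ whenever $v\perp U$;
\item $Ric(w)\geq0$ whenever $w$ is lightlike.
\end{enumerate}
Then $\Phi:\mathbb{R}\times_fL\rightarrow M$ is an isometry for every leaf $L$. In particular, $M$ is globally a GRW space.
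\end{theorem}

\begin{proof}
By lemma \ref{flow} it suffices to prove injectivity. If it fails, some $\Phi_T$ with $T>0$ preserves every leaf, so $h$ is $T$-periodic. Since $\inf|h|=\inf_M|H|=0$ by lemma \ref{geodesic}, $h$ has a zero. Change $L$ to the corresponding leaf. Then $h$ vanishes on $T\mathbb{Z}$ and, by the same lemma, $L$ is complete.

The leaf $L$ is not compact, because $M=\Phi([0,T]\times L)$. By Myers' theorem, for each $\varepsilon>0$ there is a unit vector $e\in TL$ with $Ric_L(e)<\varepsilon$. Insert these vectors in (\ref{ricci}), with $t$ fixed, and let $\varepsilon\rightarrow0$. The three hypotheses give, respectively,
\begin{equation*}
h'+h^2\geq0,\qquad h'+(n-1)h^2\geq0,\qquad h'\leq0
\end{equation*}
on all of $\mathbb{R}$. So, for $k=1$, $n-1$ or $0$, the derivative
\begin{equation*}
(f^kh)'=f^k(h'+kh^2)
\end{equation*}
does not change sign. The function $f^kh$ is monotone and vanishes on $T\mathbb{Z}$, hence it is zero. Then $H\equiv0$ and $U$ is parallel, a contradiction.
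\end{proof}

\begin{remark}
\emph{The proof only uses the completeness of $U$ and of the spacelike geodesics. It also applies under the hypothesis
\begin{equation*}
\alpha\,Ric(v)+\beta\,Ric(U)\geq0\quad\text{for all unit } v\perp U,
\end{equation*}
where $\alpha\geq0$ and $\beta$ are constants with $\alpha\neq(n-1)\beta$. Indeed, (\ref{ricci}) and Myers' theorem then give $(\alpha-(n-1)\beta)h'+(n-1)(\alpha-\beta)h^2\geq0$, so $f^kh$ is monotone for $k=\frac{(n-1)(\alpha-\beta)}{\alpha-(n-1)\beta}$. The three cases of the theorem are $(\alpha,\beta)=(0,-1)$, $(1,0)$ and $(1,1)$.}
\end{remark}

\section{Uniqueness of GRW decompositions}

A vector field $W$ is \textit{closed and conformal} if $\nabla_XW=bX$ for all $X$, where $b$ is a function. Each GRW decomposition provides a timelike one, namely $f\frac{\partial}{\partial t}$. We write $W^\flat=g(W,\cdot)$. With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, such a field satisfies
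\begin{equation}\label{curv}
R(X,Y)W=X(b)Y-Y(b)X .
\end{equation}
The \textit{lightlike sectional curvature} of a degenerate plane $span(u,v)$, where $u$ is lightlike and $g(u,U)=1$, is $\mathcal{K}_U=g(R(v,u)u,v)/g(v,v)$.

The following lemma, and the constancy of $\kappa$ in the presence of two independent fields, belong to the classical theory of concircular fields; compare \cite{KR} and \cite[Section 3]{MM}. We prove both.

\begin{lemma}\label{kappa}
Let $V$ be timelike with $\nabla V=a\cdot id$, and put $\kappa=-V(a)/g(V,V)$. Then every $W$ with $\nabla W=b\cdot id$, including $V$ itself, satisfies
\begin{equation*}
db=-\kappa W^\flat,\qquad R(X,Y)W=\kappa\,(g(Y,W)X-g(X,W)Y).
\end{equation*}
\end{lemma}

\begin{proof}
By (\ref{curv}), the symmetry $g(R(X,V)W,Y)=g(R(Y,W)V,X)$ reads
\begin{equation*}
X(b)g(V,Y)-Y(a)g(W,X)=(V(b)-W(a))\,g(X,Y).
\end{equation*}
As a bilinear form in $X$ and $Y$, the left side has rank at most $2<n$, so both sides vanish. Taking $Y=V$ gives the first formula, and (\ref{curv}) gives the second.
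\end{proof}

Where \cite{GO} uses a theorem of Tashiro, we use Obata's theorem \cite[Theorem A]{Obata}: a complete Riemannian manifold of dimension at least $2$ with a non constant function $b$ such that $Hess\,b=-r^{-2}b\,g_0$, for a constant $r>0$, is isometric to the sphere of radius $r$.

\begin{theorem}[{cf. \cite[Theorem 6.3]{GO}}]
Let $V$ and $W$ be closed and conformal vector fields on a Lorentzian manifold $M$ of dimension $n\geq3$. Suppose that $V$ is timelike and that $V_p$ and $W_p$ are linearly independent for some $p$. Put $U=V/|V|$.
\begin{enumerate}
\item $\mathcal{K}_U$ vanishes on some degenerate planes of $T_pM$.
\item If $M$ is complete and $V$ is not parallel, then $M$ is isometric to a de Sitter space.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$ The plane $span(V_p,W_p)$ is timelike, so it contains a lightlike vector $u$. By linearity, the curvature formula of lemma \ref{kappa} holds with $u$ in place of $W$. Hence $R(v,u)u=0$ for all $v\perp u$, and $\mathcal{K}_U$ vanishes on every degenerate plane containing $u$.

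$(2)$ Put $\lambda=|V|$ and keep the notation of lemma \ref{kappa}. From $d\lambda=-a\omega$ and $da=-\kappa\lambda\omega$ we obtain (\ref{frame}), with $H=a/\lambda\not\equiv0$ and $U(H)=\kappa-H^2$. So lemmas \ref{flow} and \ref{geodesic} apply.

We claim that $\kappa$ is constant. Differentiating $da=-\kappa V^\flat$ and $db=-\kappa W^\flat$ gives $d\kappa\wedge V^\flat=d\kappa\wedge W^\flat=0$. Thus $\kappa$ is constant on each leaf, and $d\kappa=0$ wherever the component $W^\perp$ of $W$ orthogonal to $U$ is nonzero. Let $\sigma$ be the integral curve of $U$ through $p$. Since $\nabla_UU=0$ and $\nabla_UW=bU$, the field $W^\perp$ is parallel along $\sigma$, so it has no zeros there. Hence $\kappa$ is constant on $\sigma$, which meets every leaf, and the claim follows.

Now $h'=\kappa-h^2$, that is, $f''=\kappa f$. A positive concave function on $\mathbb{R}$ is constant and $h\not\equiv0$, so $\kappa=r^{-2}$ for some $r>0$. Then $f=Ae^{t/r}+Be^{-t/r}$ with $A,B\geq0$. If $AB=0$, then $H$ is a nonzero constant, contrary to lemma \ref{geodesic}. Thus $h$ has a zero, and taking $L$ to be the corresponding leaf we get $f(t)=\cosh(t/r)$. As $h$ is not periodic, lemma \ref{flow} shows that $M$ is isometric to $\mathbb{R}\times_fL$.

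Since $H=0$ on $L$, this leaf is totally geodesic and, by lemma \ref{geodesic}, complete. The equation $Hess\,b=-\kappa b\,g$, which follows from $db=-\kappa W^\flat$, therefore restricts to $L$. The gradient of $b|_L$ is $-\kappa W^\perp$, which is nonzero where $\sigma$ meets $L$. By Obata's theorem, $L$ is isometric to the sphere $\mathbb{S}^{n-1}(r)\subset\mathbb{R}^n$. Finally, $(t,x)\mapsto(r\sinh(t/r),\cosh(t/r)\,x)$ is an isometry from $\mathbb{R}\times_f\mathbb{S}^{n-1}(r)$ onto the de Sitter space $\mathbb{S}^n_1(r)\subset\mathbb{R}^{n+1}_1$.
\end{proof}

\end{document}
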